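\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\barB}{\bar B}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{The shortest separating contour in the uniform infinite planar triangulation: exact law and sharp isoperimetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the law of the length $L_R$ of the shortest contour that separates the $R$-ball of the uniform infinite planar triangulation from infinity. For general, loopless and simple triangulations, and for quadrangulations, $L_R/R$ converges to the law with density $xe^{-x}$. As consequences we find the optimal logarithmic correction in the isoperimetric inequality for these maps, and the laws of the shortest separating loops in the Brownian plane and in the infinite Brownian disk.
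\end{abstract}

\section*{Introduction}

In the \emph{uniform infinite planar triangulation (UIPT)} of Angel and Schramm \cite{AS}, the boundary of the hull of radius $R$ has length of order $R^2$. Krikun \cite{K1} found the limit law of this length. He also showed that for large $R$ the hull is surrounded by a contour of expected length less than $10R$.

Let $L_R$ be the length of the shortest such contour. The best results on it that we know of are bounds. For the uniform infinite planar quadrangulation (UIPQ), Le Gall and Leh\'ericy \cite{LL} proved an exponential upper tail for $L_R/R$, and the estimate $\P\{L_R\le\eps R\}\le C_\delta\eps^{2-\delta}$. They deduced that $|\partial A|\ge c|A|^{1/4}(\log|A|)^{-3/4-\delta}$ for simply connected sets $A$ containing the root, and suggested that $3/4$ can be replaced by $1/2$. In the Brownian plane, Riera \cite{R} found the order $\eps^2$ of the lower tail and proved a sharp isoperimetric test. Bouttier, Guitter and Miermont \cite[Remark 6.12]{BGM1} conjectured that the length of the shortest non-contractible loop in the infinite Brownian disk has a Rayleigh law.

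Here we find the law of $L_R$ itself, and its scaling limit jointly with the hull boundary. In the model of \cite{K1} this gives $\E L_R\sim2R$. We then prove Riera's test for the UIPT and the UIPQ, which gives the exponent $1/2$, and we prove the Rayleigh conjecture.

The proof combines two known constructions. One is the layer decomposition of \cite{K1}, in the form given in \cite{CL4}; it was used with a weight on the volume in \cite{M,B2}. The other is the cutting of an annular map along an extremal shortest cycle, which comes from \cite{BF,BG2,BGM1,BGM2}. The limit of the hull boundary alone is known, see \cite{K1,CL3}; for the layers of simple triangulations see \cite{S}.

Section 1 contains the definitions and the main results. In Section 2 we enumerate triangulated annuli according to their shortest contour. In Section 3 we derive the law of $L_R$, and in Section 4 the isoperimetric test. Section 5 carries the results over to the other models. Two technical proofs are left to the appendix.

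\section{Definitions and results}

\subsection{Triangulations and UIPT}

\begin{definition}
A \emph{triangulation of the $p$-gon} is a rooted planar map whose root face is bounded by a simple cycle of length $p$ and whose other faces are triangles. It has \emph{type} $d\in\{1,2,3\}$ if it has no cycle shorter than $d$. A single edge counts as a triangulation of the $2$-gon.
\end{definition}

Thus types 1, 2 and 3 are the general, loopless and simple triangulations. For $p\ge d$, the number of type $d$ triangulations of the $p$-gon with $n$ inner vertices is asymptotic to $C_d(p)\lambda_d^{-n}n^{-5/2}$ (see \cite{AS,K2}), where
\begin{equation}\label{eq.C}
C_d(p)=\mathrm{const}\cdot p\binom{2p-d}{p}\mu_d^{\,p},
\end{equation}
\[
(\lambda_1,\lambda_2,\lambda_3)=\Big(\frac1{12\sqrt3},\frac2{27},\frac{27}{256}\Big),\qquad
(\mu_1,\mu_2,\mu_3)=\Big(3,\frac94,\frac{16}9\Big).
\]
As $n\to\infty$ the uniform measure converges locally to a measure on locally finite one-ended triangulations \cite{AS,CL4}. By the \emph{UIPT of type $d$} we mean this limit for $p=d$. Type 2 is the model of \cite{K1}. In type 1 we denote the limit for the $p$-gon by $\P_p$. Infinite maps are drawn in the plane with their end at infinity.

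Let $Z(p)$ be the sum of the weights $\lambda^{\#\text{inner vertices}}$ over type 1 triangulations of the $p$-gon. We parametrize $\lambda\in(0,\lambda_1]$ by $a\in(0,1]$:
\[
\kappa=4(1+2a),\qquad \lambda=2a\kappa^{-3/2}.
\]
The generating function is known (\cite{K2}, see also \cite{B2}). In our notation it is
\begin{equation}\label{eq.F}
F(x)=\sum_{p\ge1}Z(p)x^{p-1}=\frac12-\frac{\lambda\kappa}2\Big(\frac1{1+u}+\frac ua\Big),\qquad u=\sqrt{1-\kappa x}.
\end{equation}

\subsection{Contours, rings and hulls}

The \emph{height} of a vertex is its distance from the boundary of the root face.

\begin{definition}
A \emph{contour} is a simple cycle that separates the root face from infinity. It is an \emph{$R$-contour} if all its vertices have height at least $R$. The least length of an $R$-contour is denoted by $L_R$.
\end{definition}

We write $\gamma\preceq\gamma'$ if every face inside $\gamma$ is inside $\gamma'$. If $\gamma$ is an $R$-contour, then so is every such $\gamma'$.

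\begin{definition}
A \emph{$(p,q)$-ring} is a finite rooted planar map with a root face and a top face, bounded by simple cycles of lengths $p$ and $q$, whose other faces are triangles. These cycles, the \emph{lower} and \emph{upper boundaries}, may share vertices and edges, and may coincide. The number of vertices of a ring $\rr$ that are not on its lower boundary is denoted by $v(\rr)$.
\end{definition}

In a ring the top face plays the role of infinity. For each ring we fix an edge of the upper boundary, so that any map with a root face of length $q$ can be glued on top of it. Cutting along a contour is the inverse operation. We write $\rr\subset T$ if $\rr$ is the interior of a contour of $T$. The spatial Markov property \cite{AS,CL3}, which follows directly from the asymptotics above, says that for a $(p,q)$-ring $\rr$
\begin{equation}\label{eq.markov}
\P_p\{\rr\subset T\}=\lambda_1^{v(\rr)}\,\frac{C_1(q)}{C_1(p)},
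\end{equation}
and that given this event the exterior of $\rr$ has law $\P_q$.

For $R\ge1$, take the faces that have a vertex of height less than $R$, and add the finite components of their complement in the dual graph. The result is the \emph{hull} $\barB_R$. It is a ring, and its upper boundary is the innermost $R$-contour. Denote the length of this boundary by $M_R$ and its exterior by $T^R$. Heights in $T^R$ are the heights in $T$ minus $R$, so $L_{R+r}(T)=L_r(T^R)$.

\begin{definition}
A \emph{fence} is a finite connected subgraph $\Gamma$ such that the root vertex is not in the unbounded component of its complement. It \emph{encloses} the faces that are not in that component. Let $|\Gamma|$ be its number of edges, and let $I(n)$ be the minimum of $|\Gamma|$ over fences that enclose at least $n$ triangles, the root face not being counted.
\end{definition}

If $A$ is a finite connected union of closed faces containing the root vertex, then its outer boundary is a fence. Hence $|\partial A|\ge I(|A|)$.

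The same definitions apply to the UIPQ. There the height is the distance from the root vertex, contours surround this vertex, and $I(n)$ refers to quadrangles.

\subsection{Main results}

\begin{theorem}\label{thm.exact}
Let $R\ge1$. In the UIPT of type 1,
\[
\P\{L_R=k\}=\frac{k\,R^{k-1}}{(R+1)^{k+1}},\qquad k\ge1,
\]
and in particular $\E L_R=2R+1$. In the UIPT of any type $d$,
\[
\P\{L_R\ge k\mid\barB_R\}=\prod_{j=d}^{k-1}\frac{2M_R-2j}{2M_R-j},\qquad d\le k\le M_R.
\]
\end{theorem}

For type 2 we obtain the unconditional law at finite $R$ only as a generating function, see \eqref{eq.type2}.

\begin{theorem}\label{thm.limit}
In the UIPT of any type,
\[
\Big(\frac{M_R}{R^2},\frac{L_R}{R}\Big)\longrightarrow\big(\xi,\,2\sqrt{\xi\eta}\big)
\]
in distribution, where $\xi$ and $\eta$ are independent with densities $\frac2{\sqrt\pi}x^{1/2}e^{-x}$ and $e^{-x}$. The limit of $L_R/R$ has density $xe^{-x}$, and all moments of $L_R/R$ converge.
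\end{theorem}

\begin{theorem}\label{thm.iso}
Let $\psi\ge1$ be a nondecreasing function. In the UIPT of any type and in the UIPQ, almost surely
\[
\liminf_{n\to\infty}\frac{I(n)\,\psi(\log n)}{n^{1/4}}=
\begin{cases}\infty&\text{if }\sum_m\psi(m)^{-2}<\infty,\\[2pt]
0&\text{if }\sum_m\psi(m)^{-2}=\infty.\end{cases}
\]
In the UIPT of any type, moreover, $\P\{I(n)\le\eps n^{1/4}\}\le C\eps^2$ for all $n\ge1$ and $\eps>0$.
\end{theorem}

So the inequality $|\partial A|\ge c|A|^{1/4}(\log|A|)^{-1/2-\delta}$ holds, with a random $c>0$, for every $\delta>0$. The proof shows that it fails for $\delta=0$, even for sets bounded by a simple cycle.

For a pointed length space homeomorphic to the plane, let $\ell(r)$ be the infimum of the lengths of Jordan curves that surround the closed ball of radius $r$ and do not meet it.

\begin{theorem}\label{thm.univ}
\begin{enumerate}
\item[(i)] Let $\P^*$ be the law of the UIPQ reweighted by the inverse degree of the root vertex. For $R,k\ge1$,
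\[
\P^*\{L_R=2k\}=2\Big(\frac R{R+2}\Big)^k-2\Big(\frac{R-1}{R+1}\Big)^k .
\]
\item[(ii)] In the Brownian plane, $\ell(1)$ has density $xe^{-x}$. In the UIPQ, $L_R/R$ converges in distribution to this law.
\item[(iii)] In the infinite Brownian disk of perimeter $b$, normalized as in \cite{LR}, the infimum $\Lambda$ of the lengths of non-contractible loops satisfies $\P\{\Lambda>x\}=e^{-x^2/(6b)}$.
\end{enumerate}
\end{theorem}

\section{Ring decomposition}

In Sections 2--4 all random triangulations have type 1.

\subsection{The outermost shortest contour}

We begin with a standard uncrossing argument, valid for any planar map.

\begin{lemma}\label{lem.lattice}
For any contours $\gamma,\gamma'$ there are contours $\gamma\wedge\gamma'\preceq\gamma,\gamma'\preceq\gamma\vee\gamma'$, made of edges of $\gamma\cup\gamma'$, such that
$|\gamma\wedge\gamma'|+|\gamma\vee\gamma'|\le|\gamma|+|\gamma'|$.
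\end{lemma}

\begin{proof}
A finite set of faces is bounded by a simple cycle exactly when it and its complement are both connected in the dual graph. Let $D,D'$ be the interiors of $\gamma,\gamma'$. As the interior of $\gamma\wedge\gamma'$ take the component of $D\cap D'$ that contains the root face. As the exterior of $\gamma\vee\gamma'$ take the outer component of the complement of $D\cup D'$. Each of these sets is connected and has a connected complement. Their edge boundaries lie in $\partial(D\cap D')$ and $\partial(D\cup D')$ respectively, and $|\partial(D\cap D')|+|\partial(D\cup D')|\le|\partial D|+|\partial D'|$.
\end{proof}

\begin{lemma}\label{lem.outer}
Let $R\ge0$. Suppose that a map has an $R$-contour and finitely many contours of each length. Then it has a unique outermost shortest $R$-contour $\gamma_R$. An $R$-contour $\gamma$ equals $\gamma_R$ if and only if
\begin{enumerate}
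\item[(a)] no $R$-contour $\gamma'\preceq\gamma$ is shorter than $\gamma$, and
\item[(b)] every contour $\gamma'\succeq\gamma$ other than $\gamma$ is longer than $\gamma$.
\end{enumerate}
Moreover $\gamma_R\preceq\gamma_{R+1}$ whenever both are defined.
\end{lemma}

\begin{proof}
A maximal element among the shortest $R$-contours satisfies (a) and (b). Conversely, let $\gamma$ satisfy them and let $\gamma'$ be any $R$-contour. Lemma \ref{lem.lattice} and (a) give $|\gamma'|\ge|\gamma\vee\gamma'|$. By (b), $|\gamma\vee\gamma'|\ge|\gamma|$, with equality only if $\gamma'\preceq\gamma$. So $\gamma$ is the outermost shortest $R$-contour. The first inequality also gives $|\gamma_R\vee\gamma_{R+1}|\le|\gamma_{R+1}|$, whence $\gamma_R\vee\gamma_{R+1}=\gamma_{R+1}$.
\end{proof}

Whether $\gamma$ is an $R$-contour satisfying (a) depends only on its interior. Condition (b) depends only on its exterior.

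\subsection{Ring enumeration}

Give a ring the weight $\lambda^{v(\rr)}$, which is multiplicative under gluing. Let $A(p,q)$ be the total weight of all $(p,q)$-rings. Let $A_0(p,q)$ be the weight of those whose boundaries meet. Let $K(p,q)$ be the weight of \emph{layers}, that is, of rings that are hulls of radius $1$. Put
\[
s(t)=1-\sqrt{1-t},\qquad \sigma(p,k)=[t^p]\,s(t)^k,\qquad f(s)=\frac a{2-s},
\]
and let $f_R$ be the $R$th iterate of $f$. With a column vector $\phi$ we associate the series
\[
\hat\phi=\sum_{p\ge1}\frac{\phi(p)}p\Big(\frac t\kappa\Big)^p,
\]
which we regard as a function of $s=s(t)$.

\begin{lemma}\label{lem.rings}
For nonnegative $\phi$,
\begin{equation}\label{eq.K}
\widehat{K\phi}(s)=\hat\phi(f(s))-\hat\phi(f(0))
\end{equation}
whenever the series on the right converge. Furthermore,
\begin{equation}\label{eq.A}
A(p,q)=p\,\kappa^p(\kappa\lambda)^q\sum_{k\ge1}\frac{\sigma(p,k)\,\sigma(q,k)}{k\,a^k}.
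\end{equation}
\end{lemma}

\begin{proof}
Write $u=\sqrt{1-\kappa x}=1-s$ and $u'=\sqrt{1-\kappa x'}=1-s'$. From \eqref{eq.F},
\begin{equation}\label{eq.dd}
\frac{F(x)-F(x')}{x-x'}=\frac{\lambda\kappa^2}{2(u+u')}\Big(\frac1a-\frac1{(1+u)(1+u')}\Big).
\end{equation}

A layer with upper boundary $q$ consists of $q$ triangles, each joining an upper edge to a lower vertex, and $q$ slots between them. A slot has one upper vertex and some number $c\ge0$ of lower edges, and it is filled with an arbitrary triangulation of the $(c+2)$-gon (\cite{K1}; \cite[Section 2.2]{CL4} for type 1). One slot therefore has generating function $\Phi(x)=\lambda(F(x)-F(0))/x$. Listing the slots from the one that contains the root edge, we get $\sum_pK(p,q)x^p=x\Phi'(x)\Phi(x)^{q-1}$. Equivalently,
\[
\sum_p K(p,q)\frac{x^p}p=\frac{\Phi(x)^q-\Phi(0)^q}q .
\]
By \eqref{eq.dd} with $x'=0$ and the identity $\lambda^2\kappa^3=4a^2$,
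\[
\kappa\Phi(x)=\frac{2a}{1+u}-\frac{a^2}{(1+u)^2}=1-(1-f(s))^2 .
\]
So $s(\kappa\Phi(x))=f(s)$, which proves \eqref{eq.K}.

Now take a ring whose boundaries meet. Through each common vertex draw an arc from the center of the root face to the center of the top face. The boundaries are simple, so these arcs meet only at their ends. They cut the ring into a cyclic sequence of beads. Each bead is a triangulation of a polygon with $i\ge1$ lower and $j\ge1$ upper edges; a common edge of the boundaries is the one-edge bead. Conversely, every cyclic sequence of beads gives a ring. With $x'=\lambda y$, one bead has generating function
\[
\mathcal B=\sum_{i,j\ge1}Z(i+j)\lambda^{j-1}x^iy^j=\frac{xx'}\lambda\cdot\frac{F(x)-F(x')}{x-x'}
=\frac{ss'\big((1+u)(1+u')-a\big)}{2a(u+u')}.
\]
Starting from the bead with the root edge, we get $\sum A_0(p,q)x^py^q=x\partial_x\mathcal B/(1-\mathcal B)$. Since $(1+u)(1+u')-ss'=2(u+u')$, there is a factorization
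\[
1-\mathcal B=\Big(1-\frac{ss'}a\Big)\frac{(1+u)(1+u')}{2(u+u')}.
\]
Fix $y>0$ so small that $s'<a$, and put $H(s)=-\log(1-ss'/a)$. We have $1-f(s)s'/a=(u+u')/(1+u)$, and therefore
\begin{equation}\label{eq.A0}
\sum_{p,q}A_0(p,q)\frac{x^p}p\,y^q=-\log(1-\mathcal B)=H(s)-H(f(s))+H(f(0)).
\end{equation}

A ring whose boundaries are at distance $r$ consists, in a unique way, of $r$ layers followed by a ring whose boundaries meet. Hence $A=\sum_{r\ge0}K^rA_0$. By \eqref{eq.K} and \eqref{eq.A0}, the series of the first $R$ terms telescopes to $H(s)-H(f_R(s))+H(f_R(0))$. For every $s\in[0,1)$ the iterates $f_R(s)$ converge to $1-\sqrt{1-a}$. Thus $\sum A(p,q)x^py^q/p=H(s)$, and expanding the logarithm gives \eqref{eq.A}.
\end{proof}

\subsection{Triangular factorization}

Let $A^-(p,k)$ be the weight of the $(p,k)$-rings in which the upper boundary is a shortest contour. Let $A^+(k,q)$ be the weight of the $(k,q)$-rings in which the lower boundary is the only shortest contour.

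\begin{lemma}\label{lem.LU}
$A^-(p,k)=\dfrac pk\,\kappa^{p-k/2}\,\sigma(p,k)$.
\end{lemma}

\begin{proof}
Cutting a ring along $\gamma_0$ gives $A=A^-A^+$, by Lemma \ref{lem.outer}. The matrix $A^-$ is lower triangular with positive diagonal, and $A^+$ is upper triangular with unit diagonal. Such a factorization is unique, as one sees on the finite upper left corners of the matrices. On the other hand, $\sigma(p,k)=0$ for $k>p$ and $\sigma(k,k)=2^{-k}$. Since $\lambda\kappa^{3/2}=2a$, formula \eqref{eq.A} is a factorization of the same kind:
\[
A(p,q)=\sum_k\Big[\frac pk\,\kappa^{p-k/2}\sigma(p,k)\Big]\Big[2^k(\kappa\lambda)^{q-k}\sigma(q,k)\Big].\qedhere
\]
\end{proof}

\section{Exact law and branching process}

\subsection{The law of the shortest contour}

Put $h(p)=4^{-p}\binom{2p}p=[t^p](1-t)^{-1/2}$, so that $C_1(p)$ is proportional to $p\,12^ph(p)$. By \eqref{eq.markov}, the expected number of contours of length $k$ under $\P_p$ is $A(p,k)C_1(k)/C_1(p)$ at $a=1$. This is finite, so $\gamma_R$ exists almost surely.

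Let $\eps_k$ be the $\P_k$-probability that the boundary satisfies (b). By Lemma \ref{lem.outer} and the Markov property we have the following.
\begin{itemize}
\item[(M)] Given the interior of $\gamma_R$ and $L_R=k$, the exterior of $\gamma_R$ has a law that depends on $k$ only, and not on $R$.
\end{itemize}
This law is $\P_k$ conditioned on (b). Let $W_R$ be the value of $v$ for the interior of $\gamma_R$.

\begin{lemma}\label{lem.law}
With $z=\lambda/\lambda_1$, for all $R\ge0$ and $p,k\ge1$,
\begin{equation}\label{eq.law}
\E_p\big[z^{W_R};\,L_R=k\big]=\Big(\frac\kappa{12}\Big)^{p-k/2}\,\frac{[t^p]\,f_R(s(t))^k}{h(p)} .
\end{equation}
\end{lemma}

\begin{proof}
The interior of an $R$-contour satisfying (a) consists of $R$ arbitrary layers followed by an arbitrary ring counted by $A^-$. So the left side of \eqref{eq.law} equals $(K^RA^-)(p,k)\,\eps_kC_1(k)/C_1(p)$. By Lemma \ref{lem.LU}, the $k$th column of $A^-$ has the series $\kappa^{-k/2}s^k/k$. Applying \eqref{eq.K} $R$ times, we obtain \eqref{eq.law} with an extra factor $c_k=12^{k/2}h(k)\eps_k$ on the right.

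To find $c_k$, take $R=0$ and $a=1$, and sum over $k$. This gives $\sum_{k\le p}c_k\sigma(p,k)=h(p)$ for all $p$. The system is triangular, and $c_k\equiv1$ solves it because $\sum_{k\ge0}s(t)^k=(1-t)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact} for type 1]
Let $a=1$. Then $1/(1-f_R(s))=R+1/(1-s)$, so $f_R(0)=R/(R+1)$ and $f_R'(0)=(R+1)^{-2}$. For $p=1$ the right side of \eqref{eq.law} is $kf_R(0)^{k-1}f_R'(0)$, which is the first formula. For $R=0$ we get
\begin{equation}\label{eq.girth}
\P_q\{L_0\ge k\}=\frac1{h(q)}[t^q]\frac{s(t)^k}{\sqrt{1-t}}
=2^k\binom{2q-k}q\Big/\binom{2q}q=\prod_{j=1}^{k-1}\frac{2q-2j}{2q-j}.
\end{equation}
Given $\barB_R$, the map $T^R$ has law $\P_{M_R}$, and the second formula follows.
\end{proof}

At $a=1$ the function $f$ generates the critical geometric branching process $\zeta$. The first formula of Theorem \ref{thm.exact} can thus be written in the time-reversed form $\P\{L_R=k\}=\P\{\zeta(R)=1\mid\zeta(0)=k\}$. This concerns each fixed $R$ only, since the process $L_R$ is monotone.

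\subsection{The scaling limit}

\begin{lemma}\label{lem.mix}
Under $\P_1$, $M_R/R^2\to\xi$ in distribution. If $\P_1(G)>0$, the total variation distance between the laws of $T^R$ under $\P_1$ and under $\P_1(\,\cdot\mid G)$ tends to $0$.
\end{lemma}

\begin{proof}
Let $g_R(t)=1-(R+(1-t)^{-1/2})^{-2}$. This is $f_R$ at $a=1$, written in the variable $t$, and it has nonnegative coefficients. From \eqref{eq.markov} and \eqref{eq.K} we recover the formula of \cite{K1,CL4}:
\[
\P_p\{M_R=q\}=\frac{h(q)}{h(p)}[t^p]g_R(t)^q\ \ge\ \frac{q\,h(q)}{h(p)}\,g_R(0)^{q-1}\,[t^p]g_R(t).
\]
Here $h(q)\sim(\pi q)^{-1/2}$, and $[t^p]g_R\sim2h(p)R^{-3}$ for fixed $p$. Hence, for fixed $p$ and $r$,
\[
R^2\,\P_p\{M_{R-r}=q\}\ge\tfrac2{\sqrt\pi}\,x^{1/2}e^{-x}-o(1),
\]
uniformly for $x=q/R^2$ in compact subsets of $(0,\infty)$. The function on the right is a probability density. This proves the first claim. It also shows that any two of these laws, for different $p$ and $r$, are at total variation distance $o(1)$. By the Markov property the second claim follows when $G$ is determined by some hull $\barB_r$. Every event can be approximated in probability by such events.
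\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.limit} for type 1]
If $k\sim y\sqrt q$, the product \eqref{eq.girth} tends to $e^{-y^2/4}$. So, conditionally on $M_R=q$, the variable $L_R^2/(4q)$ converges to $\eta$ as $q\to\infty$. With Lemma \ref{lem.mix} this gives the joint limit. By Theorem \ref{thm.exact},
\begin{equation}\label{eq.tail}
\P_1\{L_R>k\}=\Big(1+\frac k{R+1}\Big)\Big(\frac R{R+1}\Big)^k,
\end{equation}
which gives the density $xe^{-x}$ and the convergence of moments.
\end{proof}

\section{Isoperimetry}\label{sec.iso}

In this section $\P=\P_1$, $R\ge1$, and $N_R$ is the number of triangles inside $\gamma_R$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Volume inside the shortest contour}

\begin{lemma}\label{lem.vol}
There is $\delta>0$ such that, for all $1\le l\le R$ and $n>0$,
\begin{gather}
c\,l/R^2\le\P\{L_R=l\}\le C\,l/R^2,\label{eq.V1}\\
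\P\{N_R\ge n\}\le CR^2/\sqrt n,\label{eq.V2}\\
\P\{N_R\ge\delta R^4\mid L_R=l\}\ge c.\label{eq.V3}
\end{gather}
\end{lemma}

\begin{proof}
The first line follows from Theorem \ref{thm.exact}. By Euler's formula $N_R=2W_R+1-L_R$, which lies between $W_R$ and $2W_R$. So it suffices to prove the other two lines for $W_R$.

Put $a=\cosh^{-2}\theta$, $\nu=\kappa/12\le1$ and $\beta=\sqrt{a/\nu}\le1$. As $\theta\to0$, both $\nu$ and $\beta$ are $1-O(\theta^2)$, and $-\log z\sim\theta^4/6$. By induction, using $f'=f^2/a$,
\[
f_R(0)=\frac{\sinh R\theta}{\cosh\theta\,\sinh(R+1)\theta},\qquad
f_R'(0)=\frac{\sinh^2\theta}{\sinh^2(R+1)\theta}.
\]
So \eqref{eq.law} becomes
\begin{equation}\label{eq.sinh}
\E\big[z^{W_R};\,L_R=l\big]=\sqrt\nu\;l\,\Big(\frac{\beta\sinh R\theta}{\sinh(R+1)\theta}\Big)^{l-1}\frac{\sinh^2\theta}{\sinh^2(R+1)\theta}.
\end{equation}
Summing over all $l$, we find for $R\theta\le1$
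\[
\E z^{W_R}=\sqrt\nu\,\Big(\cosh R\theta+\frac{\cosh\theta-\beta}{\sinh\theta}\sinh R\theta\Big)^{-2}=1-O(R^2\theta^2).
\]
If $n\ge R^4$, take $\theta=n^{-1/4}$ and use $(1-z^n)\P\{W_R\ge n\}\le1-\E z^{W_R}$. This gives \eqref{eq.V2}, which is trivial for $n<R^4$.

Next take $\theta=1/(R+1)$. Since $\sinh x/x$ increases, \eqref{eq.sinh} gives
\begin{equation}\label{eq.09}
\E\big[z^{W_R}\mid L_R=l\big]\le\frac{(R+1)\sinh\theta}{\sinh(R+1)\theta}\le\frac{2\sinh(1/2)}{\sinh1}<0.9 .
\end{equation}
Choose $\delta$ such that $z^{\delta R^4}\ge0.95$ for all $R$. Markov's inequality then gives \eqref{eq.V3}.
\end{proof}

\subsection{Short fences with large volume}

Let $D_R(m,n)$ be the event that some fence with at most $m$ edges lies on or outside $\gamma_R$, and encloses the interior of $\gamma_R$ and at least $n$ further faces. This event depends only on the exterior of $\gamma_R$, and it implies $I(n)\le m$. By (M), its probability given $L_R=l$ does not depend on $R$. By \eqref{eq.V1}, $\P\{L_R=l\}\le C_0(k/R)^2\P\{L_k=l\}$ for $l\le k\le R$, with an absolute constant $C_0$. Summing over $l$, we get
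\begin{equation}\label{eq.compare}
\P\{L_R\le k,\ D_R(m,n)\}\le C_0\Big(\frac kR\Big)^2\P\{I(n)\le m\},\qquad k\le R .
\end{equation}

\begin{lemma}\label{lem.fence}
$\P\{I(n)\le k\}\le Ck^2/\sqrt n$ for all $k,n>0$.
\end{lemma}

\begin{proof}
We may assume that $k$ is a positive integer. Let $R=k\lceil\sqrt{2C_0}\,\rceil$. Let $\Gamma$ be a fence with at most $k$ edges that encloses at least $n$ faces.

If $\Gamma$ has a vertex of height less than $R$, all its heights are less than $R+k$. It then lies inside $\gamma_{R+k}$, and $N_{R+k}\ge n$.

Otherwise $\Gamma$ contains an $R$-contour $\gamma$, so $L_R\le k$. Let $\Gamma'$ be the boundary of the unbounded component of the complement of $\Gamma\cup\gamma_R$. It is connected, because either $\Gamma$ meets $\gamma_R$ or one of them encloses the other. An edge common to $\Gamma'$ and $\gamma\wedge\gamma_R$ separates a face inside both $\gamma$ and $\gamma_R$ from a face outside both. Such an edge belongs to both $\gamma$ and $\gamma_R$. Hence
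\[
|\Gamma'|+|\gamma\wedge\gamma_R|\le|\Gamma|+|\gamma_R| .
\]
As $|\gamma\wedge\gamma_R|\ge|\gamma_R|$, we have $|\Gamma'|\le k$. Therefore either $N_R\ge n/2$, or $D_R(k,n/2)$ occurs.

Put $\pi(n)=\P\{I(n)\le k\}$. By \eqref{eq.V2} and \eqref{eq.compare} we have shown that
\[
\pi(n)\le Ck^2n^{-1/2}+\tfrac12\,\pi(n/2)\qquad\text{for all real }n>0 .
\]
Iterating, and using $\pi\le1$, we get $\pi(n)\le Ck^2n^{-1/2}\sum_{j\ge0}2^{-j/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.iso} for type 1}

The probability bound is Lemma \ref{lem.fence}. Suppose that $\sum\psi(m)^{-2}<\infty$. For every $y>0$ the events $\{I(e^m)\le ye^{(m+1)/4}/\psi(m)\}$ have summable probabilities. The Borel--Cantelli lemma and the monotonicity of $I$ and $\psi$ show that the lower limit is at least $y$. So it is infinite.

Now let $\sum\psi(m)^{-2}=\infty$. Put
\[
E(R,k)=\{L_R\le k,\ \delta R^4\le N_R\le\Delta R^4\}.
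\]
By \eqref{eq.V1}, \eqref{eq.V3} and Lemma \ref{lem.fence}, $\P(E(R,k))\ge(c-C\Delta^{-1/2})(k/R)^2$ for $2\le k\le R$. Fix $\Delta$ that makes the bracket positive, and an integer $b\ge2$ with $\delta b^4\ge2\Delta$. Let $R_j=b^j$.

By monotonicity $\sum_j\psi(5\log R_j)^{-2}=\infty$. Choose $\alpha_j\in(0,1]$ tending to $0$ so slowly that $\sum_j\alpha_j^2\psi(5\log R_j)^{-2}=\infty$, and put
\[
k_j=\big\lfloor\alpha_jR_j/\psi(5\log R_j)\big\rfloor,\qquad E_j=E(R_j,k_j).
\]
Discard the indices with $k_j<2$; they contribute at most $\sum4R_j^{-2}$ to the last series. Then $\sum\P(E_j)=\infty$.

For $i<j$ we have $\gamma_{R_i}\preceq\gamma_{R_j}$, so $E_i\cap E_j$ implies $L_{R_i}\le k_i$ and $D_{R_i}(k_j,\delta R_j^4/2)$. By \eqref{eq.compare} and Lemma \ref{lem.fence},
\[
\P(E_i\cap E_j)\le C(k_i/R_i)^2(k_j/R_j)^2\le C\,\P(E_i)\P(E_j).
\]
By the Kochen--Stone lemma, infinitely many $E_j$ occur with positive probability. Hence the event
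\[
\calE=\Big\{\liminf_{R\to\infty}\frac{L_R\,\psi(\log(N_R+m))}{N_R^{1/4}}=0\ \text{ for every }m\ge0\Big\}
\]
has positive probability. For each $r$, it holds for $T$ if and only if it holds for $T^r$. Lemma \ref{lem.mix} with $G=\calE$ therefore gives $\P(\calE)=1$. Since $I(N_R)\le L_R$, the proof is complete.\qed

\section{Universality}

\subsection{Types 2 and 3}

The next lemma is a form of the classical core decomposition, see for example \cite{AS,AHS}. It is proved in the appendix.

\begin{lemma}\label{lem.core}
Let $d\in\{2,3\}$ and let $T$ have law $\P_d(\,\cdot\mid L_0\ge d)$. Then $T$ is obtained from a UIPT $S$ of type $d$ by replacing its edges with i.i.d.\ triangulations of the $2$-gon of finite mean size, independent of $S$. For $R\ge1$:
\begin{itemize}
\item $M_R$ and $L_R$ are the same in $S$ and in $T$;
\item $\gamma_R(T)$ follows the outer sides of the $2$-gons that replace the edges of $\gamma_R(S)$;
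\item given $\barB_R(S)$ with $M_R=q$, the map $T^R$ has law $\P_q(\,\cdot\mid L_0\ge d)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm.exact}--\ref{thm.iso} for types 2 and 3]
Theorem \ref{thm.exact} follows from the lemma and \eqref{eq.girth}.

Now let $T$ have law $\P_1$ conditioned on the event $G=\{M_1=L_1=d\}$, which has positive probability. Lemma \ref{lem.core} applies to $T^1$. It gives a UIPT $S$ of type $d$ with $M_R(S)=M_{R+1}(T)$ and $L_R(S)=L_{R+1}(T)$. Theorem \ref{thm.limit} follows from the type 1 case, Lemma \ref{lem.mix} and \eqref{eq.tail}.

A fence of $S$ lifts to a connected subgraph of $T$ with the same number of edges. After adding at most one edge, leading to the root vertex of $T$, it becomes a fence of $T$. So $I_T(n)\le2I_S(n)$. This gives the probability bound and the convergent case of Theorem \ref{thm.iso}.

The edges of $S$ on or inside $\gamma_R(S)$ form an increasing sequence of sets, determined by $S$, with at most $3N_R(S)$ elements. By the strong law of large numbers, $N_R(S)\le N_R(T^1)=O(N_R(S))$ almost surely. Since $\calE$ holds for $T^1$, it holds for $S$. This is the divergent case.
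\end{proof}

We also get the law of $L_R$ in type 2. Under $\P_p$, on the event $L_0=1$, let $J$ be the height of the loop $\gamma_0$. Then $J\ge r$ exactly when $L_r=1$. For fixed $k\ge2$ put
\[
G_p(x)=\sum_{R\ge0}\P_p\{L_R=k\}x^R,\qquad J_p(x)=\E_p[x^J;\,L_0=1].
\]
Both series are explicit by \eqref{eq.law}. Distances add at the vertex of a loop. So by (M), the part of $G_p$ coming from $L_0=1$ is $J_p$ times a series that does not depend on $p$. For $p=1$ this part is all of $G_1$. As $\P_2\{L_0=2\}=2/3$, in the UIPT of type 2 we have
\begin{equation}\label{eq.type2}
\sum_{R\ge0}\P\{L_R=k\}x^R=\frac32\Big(G_2(x)-\frac{J_2(x)}{J_1(x)}\,G_1(x)\Big).
\end{equation}

\subsection{Quadrangulations}

Give each quadrangle the weight $z/12$, and weight unrooted maps by the inverse order of their automorphism group. For $\theta\ge0$ put
\[
z=1-\Big(\frac{\cosh2\theta-1}{\cosh2\theta+2}\Big)^2,\qquad
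\rho=\frac{4+2\cosh2\theta}{1+2\cosh2\theta},\qquad
\varphi_R=\frac{\sinh R\theta}{\sinh(R+2)\theta},
\]
where $\varphi_R=R/(R+2)$ at $\theta=0$. We use two known enumerations.
\begin{itemize}
\item Consider quadrangulations with a boundary, not necessarily simple, and a marked vertex at distance at least $R\ge1$ from it. Give a boundary of length $2q$ the weight $y^q$. By \cite[Section 2.2]{BG1}, summed over distances, their generating function is
\[
\log\frac{1-Y\varphi_{R-1}}{1-Y\varphi_R},\qquad\text{where } Y=y\rho(1+Y)^2 .
\]
\item Consider quadrangulations with a rooted outer face of degree $2q$ and an unrooted inner face of degree $2k$, whose boundary is the only shortest cycle separating these two faces. Their weight is $\binom{2q}{q+k}\rho^{q-k}$ (\cite[Section 9.3]{BG2}; see also \cite[Section 2.2]{BGM2}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm.univ}(i)]
Let $\tau_k$ be the weight of the pointed quadrangulations whose boundary is an $R$-contour of length $2k$ satisfying (a). Cut a map of the first kind along $\gamma_R$. By Lemma \ref{lem.outer}, the maps with boundary length $2q$ have weight $\sum_k\tau_k\frac kq\binom{2q}{q+k}\rho^{q-k}$, where the factor $k/q$ accounts for the rootings. By Lagrange inversion this equals $[y^q]\sum_k\tau_k(Y/\rho)^k$. Hence $\tau_k=\rho^k(\varphi_R^k-\varphi_{R-1}^k)/k$.

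In the UIPQ, $L_R\to\infty$ almost surely by the estimate of \cite{LL} quoted in the introduction. So there are finitely many contours of each length, and $\gamma_R$ exists. The spatial Markov property \cite{BC,CL3} says the following. A given rooted quadrangulation with $n$ faces and a simple boundary of length $2k$ occurs around the root with probability $12^{-n}$ times a function of $k$. Its exterior is then a UIPQ of the $2k$-gon. Reweighting by the inverse degree turns sums over rooted maps into sums over pointed maps. Thus (M) holds under $\P^*$, and
\begin{equation}\label{eq.quad}
\E^*\big[z^{N_R};\,L_R=2k\big]=c_k\,(\rho/2)^k\,(\varphi_R^k-\varphi_{R-1}^k),
\end{equation}
where $N_R$ now counts quadrangles, and $c_k\ge0$ depends on neither $R$ nor $z$.

It remains to show that $c_k=2$. Put $\theta=0$, and sum over $k$ and over the radii $1,\dots,R$. This gives $\sum_kc_kw^k=2w/(1-w)$ at each point $w=R/(R+2)$. So $\chi(w)=\sum_k(c_k-2)w^k$ vanishes at these points, and $|\chi(w)|\le C/(1-|w|)$ in the unit disk because $c_k\ge0$. In the disk $|w-\frac12|<\frac12$ we have $|1-w|^2<1-|w|^2$, so $(1-w)^2\chi(w)$ is bounded there. Its zeros violate the Blaschke condition, and therefore $\chi\equiv0$.
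\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.iso} for the UIPQ]
The law $\P^*$ has the same null sets as the law of the UIPQ. We check Lemma \ref{lem.vol} under $\P^*$, for even $l$. We have
\[
\varphi_R^k-\varphi_{R-1}^k=\frac{\sinh\theta\,\sinh2\theta}{\sinh(R+1)\theta\,\sinh(R+2)\theta}\sum_{i=0}^{k-1}\varphi_R^i\varphi_{R-1}^{k-1-i}.
\]
At $\theta=0$ this gives \eqref{eq.V1}. Each $\varphi_R$ is largest at $\theta=0$, and $\beta=\rho/2\le1$. So \eqref{eq.09} holds for $N_R$. Summing \eqref{eq.quad} over $k$, we find that $\E^*z^{N_R}$ equals
\[
\frac{2\beta\,\sinh\theta\,\sinh2\theta}{\big(\sinh(R+2)\theta-\beta\sinh R\theta\big)\big(\sinh(R+1)\theta-\beta\sinh(R-1)\theta\big)},
\]
which is $1-O(R^2\theta^2)$ for $R\theta\le1$. Since $1-z$ is of order $\theta^4$, \eqref{eq.V2} and \eqref{eq.V3} follow as before.

Apart from the final zero-one argument, the rest of Section \ref{sec.iso} used only (M) and Lemma \ref{lem.vol}. So the convergent case holds, and in the divergent case $\calE$ has positive probability. Define $\calE'\supset\calE$ in the same way, but with the lower limit over all contours as their minimal height tends to infinity. This event is not affected by removing the interior of a contour.

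Let $\pi_k$ be the probability of $\calE'$ in the UIPQ of the $2k$-gon. Remove the quadrangle at the root edge, together with the finite parts that it cuts off. This expresses $\pi_k$ as an average of $\pi_1,\dots,\pi_{k+1}$, in which $\pi_{k+1}$ has positive weight. By induction $\pi_k$ is constant. So $\calE'$ is independent of every hull, and its probability is $1$.
\end{proof}

\subsection{The Brownian plane}

Let $L_n^{m}$ be the least length of an $n$-contour whose heights are at most $mn$. The following deterministic lemma is proved in the appendix.

\begin{lemma}\label{lem.GH}
Let $G_n$ be locally finite one-ended planar maps with face degrees at most $4$, with heights measured from a vertex $o_n$. Suppose that, with distances divided by $n$, they converge in the pointed Gromov--Hausdorff sense to a boundedly compact length space $(X,o)$ homeomorphic to the plane. Then for every $m$
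\[
\limsup_{n\to\infty}L_n(G_n)/n\le\ell(1),\qquad \liminf_{n\to\infty}L_n^{m}(G_n)/n\ge\ell(1-).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm.univ}(ii), (iii)]
The Brownian plane is a scale invariant, boundedly compact length space homeomorphic to the plane \cite{CL1}. It is the scaling limit, in the above sense, of the UIPQ \cite{CL1} and of the UIPT of type 1 \cite{B1}. For either model, use the Skorokhod representation to make the convergence almost sure. The function $\ell$ is nondecreasing and $\ell(r)$ has the law of $r\ell(1)$. Hence $\ell(1-)=\ell(1)$ almost surely.

Let $y,m$ be positive integers. If $L_n\le yn<L_{mn}$, a shortest $n$-contour has a vertex of height less than $mn$, and so $L_n=L_n^{m+y}$. By Theorem \ref{thm.exact}, or by \cite{LL} for the UIPQ, $\sup_n\P\{L_{mn}\le yn\}\to0$ as $m\to\infty$. Lemma \ref{lem.GH} now shows that $\min(L_n/n,y)\to\min(\ell(1),y)$ in probability, for every $y$ and in both models. Theorem \ref{thm.limit} identifies the law of $\ell(1)$, and (ii) follows.

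Let $U$ be the unbounded component of the complement of the closed unit ball in the Brownian plane. Its boundary size $\mathcal Z$ has the Gamma law with shape $3/2$ and mean $1$ \cite{CL2}. Given $\mathcal Z$, the set $U$ with its intrinsic metric is the interior of an infinite Brownian disk of perimeter $\mathcal Z$ \cite[Section 5.1]{LR}.

For this disk $\Lambda=\ell(1)$. Indeed, the curves in the definition of $\ell(1)$ are non-contractible loops of the disk. Conversely, the metric of the disk extends the intrinsic metric of $U$ continuously. So a non-contractible loop can be approximated by non-contractible loops in $U$, with an arbitrarily small increase of length. Each of these contains a Jordan curve that surrounds the unit ball, by fact (J) of the appendix.

By scaling, $\ell(1)^2$ has the law of $\mathcal Z\Lambda_1^2$, where $\Lambda_1$ corresponds to perimeter $1$ and is independent of $\mathcal Z$. Therefore
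\[
\E\Lambda_1^{2j}=\frac{(2j+1)!}{3^{-j}(2j+1)!!}=6^j\,j!,\qquad j\ge1 .
\]
So $\Lambda_1^2/6$ is a standard exponential variable, and (iii) follows by scaling.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem.core}]
Define a \emph{lens} as follows. For $d=3$ it is any triangulation of the $2$-gon. For $d=2$ it is a stack of $j\ge0$ pieces, the empty stack being one edge. A piece is a $2$-gon made of one triangle whose third side is a loop at one of the two ends, with a triangulation of the $1$-gon inside the loop. By \eqref{eq.F}, the total weight of lenses at $\lambda=\lambda_1$ is
\[
\omega=\frac1{1-2Z(1)}=\frac2{\sqrt3}\quad(d=2),\qquad \omega=Z(2)=\frac{3\sqrt3}4\quad(d=3).
\]
In both cases $\lambda_1\omega^3=\lambda_d$ and $3\omega^{-2}=\mu_d$. A lens drawn according to these weights has finite mean size, because $\sum n\cdot n^{-5/2}<\infty$.

Suppose $L_0(T)\ge d$. Each cycle shorter than $d$ then bounds a finite disk not containing the root face. By local finiteness this disk lies in a maximal one. The triangle just outside a maximal loop has a second vertex, since otherwise the map would be finite. So it forms a piece with that loop. For $d=2$, collapse all these pieces to edges. For $d=3$, two $2$-cycles can cross or share an edge only if they have the same two vertices, and then both lie in one disk bounded by a $2$-cycle. So the maximal disks have no common face or edge, and we collapse each of them to an edge. In both cases we get a triangulation $S$ of type $d$ with a lens on each edge. Conversely, any such $S$ with any lenses arises from exactly one $T$ with $L_0\ge d$.

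Every lens contains an edge between its ends, so the vertices of $S$ keep their heights. A contour of $T$ cannot lie in one lens. It therefore projects to a contour of $S$ that is no longer and uses a subset of its vertices. A contour of $S$ has an inner and an outer lift to $T$, with the same vertices and the same length, and every contour of $T$ lies between the two lifts of its projection. It follows that $L_R$ is preserved, that $\gamma_R(T)$ is the outer lift of $\gamma_R(S)$, and that the boundary of $\barB_R(T)$ is the inner lift of the boundary of $\barB_R(S)$.

Let a $(d,q)$-ring $\rr$ be a possible hull of radius $R$ in type $d$, and put $v=v(\rr)$. Its upper boundary has no chord in $\rr$, being the innermost $R$-contour. So gluing any type $d$ triangulation on top of $\rr$ gives a type $d$ triangulation. This has two consequences. First, the hull of the UIPT of type $d$ equals $\rr$ with probability $\lambda_d^vC_d(q)/C_d(d)$. Second, the event $\{L_0(T)\ge d,\ \barB_R(S)=\rr\}$ occurs exactly when $L_0(T^R)\ge d$ and $\barB_R(T)$ is $\rr$ with lenses on all edges outside its upper boundary. By Euler's formula there are $3v+2d-2q$ such edges. By \eqref{eq.markov}, \eqref{eq.girth} and \eqref{eq.C},
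\[
\P_d\{\barB_R(S)=\rr\mid L_0\ge d\}
=\lambda_1^v\,\omega^{3v+2d-2q}\,\frac{C_1(q)\,\P_q\{L_0\ge d\}}{C_1(d)\,\P_d\{L_0\ge d\}}
=\lambda_d^v\,\frac{C_d(q)}{C_d(d)} .
\]
Thus $S$ is the UIPT of type $d$. If the lenses are specified, the probability is proportional to the product of their weights. This gives their independence, and the Markov property gives the law of $T^R$.
\end{proof}

We use the following classical fact of plane topology \cite[Chapter VI]{W}.
\begin{itemize}
\item[(J)] If the range of a closed curve separates two points of the sphere, it contains a Jordan curve that separates them.
\end{itemize}
In any compatible metric this Jordan curve is no longer than the original curve, since its length equals its one-dimensional Hausdorff measure.

\begin{proof}[Proof of Lemma \ref{lem.GH}]
Choose maps $\phi_n$ from the vertices of $G_n$ to $X$, with $\phi_n(o_n)=o$, that are asymptotically isometric and asymptotically dense on bounded sets. Any path $c$ in $X$ can be \emph{shadowed} as follows. Cut it into small arcs, choose vertices whose images converge to the ends of the arcs, and join them by geodesics. For large $n$ the image of this walk stays as close to $c$ as we wish, and the walk has length at most $n(\operatorname{length}(c)+o(1))$.

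\emph{Step 1.} For every $m$ there is $m'$ such that, for large $n$, a simple cycle with heights at most $mn$ has only heights at most $m'n$ on its bounded side.

Take an integer $m'>m+1$ such that the sphere of radius $m'$ in $X$ lies in the unbounded component of the complement of the closed ball of radius $m+1$. If the claim failed, then for infinitely many $n$ there would be vertices of height $m'n$ on both sides of such a cycle. Along a subsequence their images converge to two points of the sphere. These points are joined by a path outside the ball. Its shadow joins the two vertices and avoids the cycle, which is impossible.

\emph{Step 2: the upper bound.} Identify $X$ with the plane and $o$ with the origin, and extend $\phi_n$ to the edges by straight segments. Let $c$ be a Jordan curve of finite length as in the definition of $\ell(1)$. Shadow it by a closed walk, so closely that the heights of the walk lie between $n$ and $mn$ for some $m$, and its image has winding number $\pm1$ around $o$. The walk contains a simple cycle $\gamma$ whose image has nonzero winding number.

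Suppose that $\gamma$ does not surround $o_n$. Then all heights on its bounded side lie between $n$ and $m'n$. The boundary of each face on that side is mapped to a small polygon far from $o$, which has winding number $0$. Summing over these faces gives winding number $0$ for $\gamma$, a contradiction. So $\gamma$ is an $n$-contour, and $L_n\le n(\operatorname{length}(c)+o(1))$.

\emph{Step 3: the lower bound.} Suppose that $L_n^m/n\to y<\infty$ along a subsequence. By the Arzel\`a--Ascoli theorem, along a further subsequence the images of the minimizing contours converge to a closed curve $c$. It has length at most $y$ and stays at distance at least $1$ from $o$.

This curve separates $o$ from infinity. Otherwise we could shadow a path that avoids $c$ and joins $o$ to a point at distance greater than $m'+1$, contradicting Step 1. By (J), $\ell(r)\le y$ for every $r<1$.
\end{proof}

\begin{thebibliography}{99}

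\bibitem{AHS} M. Albenque, N. Holden, X. Sun. Scaling limit of triangulations of polygons. arXiv:1910.04946.

\bibitem{AS} O. Angel, O. Schramm. Uniform infinite planar triangulations. \emph{Comm. Math. Phys.} 241 (2003).

\bibitem{BC} I. Benjamini, N. Curien. Simple random walk on the uniform infinite planar quadrangulation: subdiffusivity via pioneer points. \emph{Geom. Funct. Anal.} 23 (2013).

\bibitem{BF} O. Bernardi, \'E. Fusy. Unified bijections for maps with prescribed degrees and girth. \emph{J. Combin. Theory Ser. A} 119 (2012). arXiv:1102.3619.

\bibitem{BG1} J. Bouttier, E. Guitter. Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop. \emph{J. Phys. A} 42 (2009). arXiv:0906.4892.

\bibitem{BG2} J. Bouttier, E. Guitter. On irreducible maps and slices. \emph{Combin. Probab. Comput.} 23 (2014). arXiv:1303.3728.

\bibitem{BGM1} J. Bouttier, E. Guitter, G. Miermont. Bijective enumeration of planar bipartite maps with three tight boundaries, or how to slice pairs of pants. arXiv:2104.10084.

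\bibitem{BGM2} J. Bouttier, E. Guitter, G. Miermont. Enumeration of maps with tight boundaries and the Zhukovsky transformation. arXiv:2406.13528.

\bibitem{B1} T. Budzinski. The hyperbolic Brownian plane. \emph{Probab. Theory Related Fields} 171 (2018).

\bibitem{B2} T. Budzinski. Infinite geodesics in hyperbolic random triangulations. arXiv:1804.07711.

\bibitem{CL1} N. Curien, J.-F. Le Gall. The Brownian plane. \emph{J. Theoret. Probab.} 27 (2014).

\bibitem{CL2} N. Curien, J.-F. Le Gall. The hull process of the Brownian plane. \emph{Probab. Theory Related Fields} 166 (2016). arXiv:1409.4026.

\bibitem{CL3} N. Curien, J.-F. Le Gall. Scaling limits for the peeling process on random maps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).

\bibitem{CL4} N. Curien, J.-F. Le Gall. First-passage percolation and local modifications of distances in random triangulations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019). arXiv:1511.04264.

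\bibitem{K1} M. Krikun. Uniform infinite planar triangulation and related time-reversed critical branching process. arXiv:math/0311127.

\bibitem{K2} M. Krikun. Explicit enumeration of triangulations with multiple boundaries. \emph{Electron. J. Combin.} 14 (2007).

\bibitem{LL} J.-F. Le Gall, T. Leh\'ericy. Separating cycles and isoperimetric inequalities in the uniform infinite planar quadrangulation. \emph{Ann. Probab.} 47 (2019). arXiv:1710.02990.

\bibitem{LR} J.-F. Le Gall, A. Riera. Spine representations for non-compact models of random geometry. \emph{Probab. Theory Related Fields} 181 (2021). arXiv:2006.12066.

\bibitem{M} L. M\'enard. Volumes in the uniform infinite planar triangulation: from skeletons to generating functions. arXiv:1604.00908.

\bibitem{R} A. Riera. Isoperimetric inequalities in the Brownian plane. \emph{Ann. Probab.} 50 (2022). arXiv:2103.14573.

\bibitem{S} B. Stufler. First-passage percolation on random simple triangulations. arXiv:2203.07297.

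\bibitem{W} G. T. Whyburn. \emph{Analytic Topology}. Amer. Math. Soc., 1942.

\end{thebibliography}

\end{document}
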